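# Investigation of the Blackbody Radiation in Arbitrary Thermostatistics: Planck's Law to Within a Bounded Number of Photons

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spectrum and the photon number of cavity radiation are determined for all passive states. These include the equilibrium states of every generalized entropy. Neither the factorization approximation nor a continuous density of states is used. It is shown that in a sphere, a box or any cylinder, the spectrum differs from a superposition of Planck laws by a bounded total number of photons, whatever the volume and the energy. For an arbitrary smooth cavity holding about $\mathcal N$ photons the difference is $O(\mathcal N^{1/6})$, and no smaller exponent follows from Weyl's law with its sharp remainder. In the first class of cavities, the largest possible excess over the Planck photon number at equal energy tends to $45\zeta(3)/4\pi^4\approx0.139$. In Tsallis thermostatistics the entropic index determines what fraction of this excess is reached.

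## 1. Introduction

Generalizations of Boltzmann–Gibbs thermostatistics have been put forward for systems with long-range forces or long memory. The best known rests on the entropy [1]

$$S_q=k_B\frac{1-\sum_i p_i^q}{q-1},$$

which becomes the usual one as $q\to1$. Blackbody radiation is a natural test of such proposals, and its spectrum has been used to put bounds on $q$ [2].

Büyükkılıç, Sökmen and Demirhan [3] treated this problem in the factorization approximation. They started from the generalized Planck law

$$n_q(x)=\frac1{[1+(q-1)x]^{1/(q-1)}-1},\qquad x=\frac{\hbar\omega}{k_BT},\tag{1}$$

and gave the energy and the photon number, relative to their standard values, as

$$\frac{U_q}{U_1}=\frac1{(4-3q)(3-2q)(2-q)},\qquad \frac{N_q}{N_1}=\frac1{(3-2q)(2-q)}.\tag{2}$$

The integrals of Eq.(1) have since been expressed through digamma functions [4]. They do not agree with Eq.(2): the slope of $\int x^3n_q\,dx$ at $q=1$ is $60\zeta(5)$, not $2\pi^4/5$. We therefore test Eqs.(1) and (2) separately.

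Other techniques avoid the factorization. Among them are exact series for the partition function [5], their normalized version [6], and the asymptotics of Wright's function, which restore the Stefan–Boltzmann law at fixed $q<1$ [7]. A microcanonical calculation has also been made [8]. Each of these treats one ensemble and replaces the modes by a continuum.

What equilibrium ensembles have in common is passivity: no cyclic process extracts work from them. The connection between passive and Gibbs states goes back to Pusz, Woronowicz and Lenard [9]. The closest forerunner of our bound known to us is due to Batty [10]. He showed that spectrally passive quasi-free states of fermions are, under a spectral hypothesis, thermal up to a trace-class perturbation. The states considered here are bosonic and need not be quasi-free. Our leading correction is of the type found by Lebowitz, Percus and Verlet and proved for classical continuous systems by Cancrini and Olla [11].

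In this paper all passive states are treated at once, with the true discrete frequencies of the cavity. The main results are Theorem 1 in Section 2 and Theorem 2 in Section 4. Their error is as small as a fraction of one photon, so the discreteness of the many-photon levels has to be controlled. This is done in the Appendices.

## 2. The Law of Planck in an Arbitrary Thermostatistics

We put $\hbar=c=k_B=1$. A perfectly conducting cavity of volume $V$ has frequencies $0<\omega_1\le\omega_2\le\dots$ and Hamiltonian $H=\sum_j\omega_j\hat n_j$. Let $M(\omega)$ be the number of frequencies not exceeding $\omega$. Three classes of cavities are considered.

- **(A)** Those obeying Weyl's law, $M(\omega)\sim V\omega^3/3\pi^2$.
- **(B)** Those with $M(\omega)=V\omega^3/3\pi^2+O(\omega^2)$. This holds for every smooth wall [12].
- **(C)** The sphere, and right cylinders over any bounded Lipschitz cross-section, including all rectangular boxes. These belong to (A).

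A dilation divides all frequencies by the same number. We may therefore fix the cavity, and large volume becomes the same thing as large energy. From here on $K$, $c$ and $\delta$ denote positive constants that depend only on the shape.

Weyl's law and the bound $M(\omega)\le K\omega^3$ give

$$\sum_j f(\omega_j/T)=T^3\Big[\frac V{\pi^2}\int_0^\infty x^2f(x)\,dx+o(1)\Big],\qquad T\to\infty,\tag{3}$$

for every continuous $f$ with $|f(x)|\le Kx^{-2}e^{-x/2}$. Let $b(x)=1/(e^x-1)$, and let $U_P(T)=\sum_j\omega_jb(\omega_j/T)$ be the Planck energy. The number of photons in the Planck state of energy $U$ is denoted by $\mathcal N(U)$. It grows as $U^{3/4}$.

A density matrix $\rho$ is passive if it commutes with $H$ and no state is more populated than one of lower energy [9]. A state that minimizes $U-TS$, for any entropy that depends only on the eigenvalues of $\rho$, is passive. Indeed, unitary operations leave $S$ unchanged, so they cannot lower $U$. The same holds for the escort state when escort averages are used.

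For a state of finite energy $U$, with occupations $n_j=\mathrm{Tr}\,\rho\hat n_j$, define

$$\Delta(\rho)=\inf_\mu\sum_j\Big|n_j-\int b(\omega_j/T)\,d\mu(T)\Big|.\tag{4}$$

The infimum is over probability measures on $[0,\infty)$ with $\int U_P\,d\mu=U$. Thus $\Delta$ is the total number of photons by which the spectrum misses a superposition of Planck laws of the same energy. Every such superposition is itself the spectrum of a passive state, namely a mixture of Gibbs states.

**Theorem 1.** *Uniformly over all passive states of energy $U$, with $\mathcal N=\mathcal N(U)$,*

$$\Delta(\rho)\le\begin{cases}o(\mathcal N^{1/2})\ \text{ as }U\to\infty&\text{in class (A)},\\ K(1+\mathcal N)^{1/6}&\text{in class (B)},\\ K&\text{in class (C)}.\end{cases}\tag{5}$$

To derive this, we write a passive state in a joint eigenbasis with increasing energies and decreasing populations $p_m$. Let $P_m$ project on the first $m$ vectors. Then one has the familiar decomposition

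$$\rho=\sum_m w_m\frac{P_m}{m},\qquad w_m=m(p_m-p_{m+1})\ge0,\qquad\sum_m w_m=1.\tag{6}$$

We call $P_m/m$ a flat state. It fills all levels below some energy $E$, and all or part of the level $E$.

Flat states can be handled together with the Tsallis escort states [1]

$$\rho\propto(E-H)_+^{\alpha-1},\qquad\alpha=\frac1{1-q},\qquad0<q<1,\tag{7}$$

by assigning them the value $\alpha=1$. For either kind of state, define temperatures $T$ and $\theta$ by

$$E=U_P(T)+\alpha T,\qquad U_P(\theta)=U.\tag{8}$$

Put $x_j=\omega_j/T$, and let $c_k$ be the cumulants of $H/T$ in the Gibbs state at $T$. By Eq.(3), the heat capacity is $c_2\sim4\pi^2VT^3/15$, and $c_3/c_2\to5$. Finally, let

$$\varepsilon=\frac{T^{3/2}}\Lambda,\qquad\Lambda=\begin{cases}\text{any large fixed number}&\text{in class (A)},\\ \delta T&\text{in class (B)},\\ \delta T^2&\text{in class (C)}.\end{cases}\tag{9}$$

It is proved in Appendices A and B that, for $T\ge T_0$ and uniformly in $\alpha\ge1$,

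$$n_j=b(\omega_j/\theta)-\frac{\psi_j}{2(c_2+\alpha)}+r_j,\qquad\psi_j=x_j^2b''(x_j)+\frac{c_3}{c_2}x_jb'(x_j),\tag{10}$$

where

$$\sum_j|r_j|\le K\varepsilon,\qquad|\theta/T-1|\le K(1+\varepsilon)T^{-3}.\tag{11}$$

In class (A), $T_0$ depends on $\Lambda$ but $K$ does not.

Since $\sum_j|\psi_j|\le KT^3$, a flat state with $T\ge T_0$ lies within $K(1+\varepsilon)$ photons of the Planck law at $\theta$. If $T<T_0$, then $E$ is bounded, and each of the two spectra contains at most $E/\omega_1$ photons.

Let $U_m$ be the energy of the $m$-th flat state and $\theta_m$ its Planck temperature. For $T\ge T_0$, the temperature $T$ is of order $U_m^{1/4}$. The distance of this state from its Planck law is therefore at most

$$K_\Lambda+KU_m^{3/8}/\Lambda,\qquad K(1+U_m)^{1/8},\qquad K$$

in the three classes respectively.

Now let $\mu$ give weight $w_m$ to $\theta_m$. It has the energy $\sum_m w_mU_m=U$. The three bounds are concave in $U_m$, so by Jensen's inequality they hold for $\Delta(\rho)$ with $U$ in place of $U_m$. As $\Lambda$ is arbitrary in class (A), Eq.(5) follows. ∎

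The constant bound in class (C) cannot be replaced by $o(1)$, as Section 4 shows. The exponent $1/6$ is attained by the electromagnetic field on the three-sphere, whose spectrum satisfies (B). This is shown in Appendix C.

## 3. Nonextensive Thermodynamics of a Black-body Radiation

For $q>1$ the Tsallis weight is an inverse power of the energy. It cannot be normalized, because the number of photon states grows faster than any power. If an upper energy cut-off is imposed, the state is passive and Theorem 1 applies.

For $0<q<1$ we use Eq.(10) in class (C), where $\varepsilon=O(T^{-1/2})$. First, $U\to\infty$ forces $T\to\infty$ uniformly in $q$. To see this, suppose that $T$ is bounded. If $\alpha<2$, then $U\le E$ is bounded. If $\alpha\ge2$, then $T'=E/(\alpha-1)$ is bounded and $(E-H)_+^{\alpha-1}e^{H/T'}$ decreases with $H$, so that $U\le U_P(T')$.

Let $y_j=\omega_j/\theta$, and let $C$ be the Planck heat capacity at $\theta$. Eq.(10) becomes

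$$n_j=\frac1{e^{y_j}-1}-\frac{1-q}{2[1+(1-q)C]}\,\frac{y_je^{y_j}}{(e^{y_j}-1)^2}\Big(y_j\coth\frac{y_j}2-5\Big)+r_j,\tag{12}$$

where $\sum_j|r_j|\to0$ as $U\to\infty$, uniformly in $0<q<1$. The correction is a Compton $y$-distortion at fixed energy [13]. Its sign is opposite to the one produced by mixing temperatures. In the limit $q\to1$ it disappears.

The temperature $\Theta$ of the normalized formalism [6] is defined by writing Eq.(7) as $[1-(1-q)(H-U)/\Theta]_+^{q/(1-q)}$. Thus $\Theta=(E-U)/\alpha$. Eq.(B9) gives $|U-U_P(T)|\le KT(\alpha T^{-3}+\varepsilon)$, so that $\Theta/T\to1$ and

$$\frac U{V\Theta^4}\to\frac{\pi^2}{15}.\tag{13}$$

The Stefan–Boltzmann constant does not depend on $q$, in agreement with the continuum result of [7].

Theorem 1 also settles the status of Eq.(1). *For $q<4/3$, $q\ne1$, no sequence of passive states with bounded energy density, in dilations of a cavity of class (A), satisfies $V^{-1}\sum_j|n_j-n_q(\omega_j)|\to0$.* Here the temperature in Eq.(1) is taken as the unit, and for $q<1$ the function $n_q$ is zero beyond its cut-off.

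Suppose that such a sequence exists. The measures supplied by Theorem 1 have bounded fourth moments, so a subsequence converges to some $\mu$. Since $b(\omega/T)\le T/\omega$, Weyl's law gives

$$n_q(\omega)=\int b(\omega/T)\,d\mu(T).\tag{14}$$

For $q<1$ this is impossible, because the right side is positive either everywhere or nowhere.

For $q=1+d$ with $0<d<1/3$ we use the Mellin transform, the usual tool of the inverse blackbody problem [14]. The limit $\omega\to0$ in Eq.(14) gives $\int T\,d\mu=1$. For $0<\mathrm{Re}\,s<1$ one has $\int_0^\infty x^{s-1}[b(x)-1/x]\,dx=\Gamma(s)\zeta(s)$ [15]. Hence

$$J(s)\equiv\int_0^\infty\omega^{s-1}\Big[n_q(\omega)-\frac1\omega\Big]d\omega=\Gamma(s)\zeta(s)\int T^s\,d\mu.\tag{15}$$

In the upper half plane the poles of $n_q$ are simple. They lie at $z_k=(e^{2\pi ikd}-1)/d$, $0<kd<1/2$, and have arguments $\pi/2+\pi kd$. The bracket in Eq.(15) is regular at zero and $O(1/|\omega|)$ at infinity.

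We rotate the path to a ray of angle $\vartheta<\pi$ just beyond $z_1$. For $s=\frac12+i\tau$ and $\tau\to+\infty$ this gives

$$J(s)=2\pi i\,z_1^{s-1}\operatorname{Res}_{z_1}n_q+O(e^{-\vartheta\tau}).$$

The first term dominates, so $J$ has no zeros at large $\tau$. By Hardy's theorem [15], $\zeta$ has infinitely many zeros on this half line. This contradicts Eq.(15).

## 4. The Total Number of Photons of a Black-body Radiation

Integration by parts gives $\int x^4b''dx=12\int x^2b\,dx$ and $\int x^3b'dx=-3\int x^2b\,dx$. By Eq.(3), therefore, $\sum_j\psi_j\sim-3\mathcal N$. Let $N=\sum_jn_j$. Summation of Eq.(10) in class (C) leads to

$$N-\mathcal N(U)=\gamma\,\frac{c_2}{c_2+\alpha}+o(1),\qquad\gamma=\lim\frac{3\mathcal N}{2c_2}=\frac{45\zeta(3)}{4\pi^4}\approx0.139.\tag{16}$$

No thermostatistics can exceed this value.

**Theorem 2.** *In a cavity of class (C),*

$$\lim_{U\to\infty}\ \sup_{\rho\ \mathrm{passive},\ \mathrm{Tr}\rho H=U}\big[N(\rho)-\mathcal N(U)\big]=\frac{45\zeta(3)}{4\pi^4}.\tag{17}$$

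*In classes (A) and (B), $N(\rho)\le\mathcal N(U)+\Delta(\rho)$ for all large $U$.*

Differentiation with respect to the inverse temperature gives

$$\mathcal N''(U_P(T))=\frac{\sum_j\psi_j}{T^2c_2^2}.$$

Thus $\mathcal N$ is concave above some energy $U_0$. Let $\ell$ be its tangent line at a large energy $U$. This line is increasing, and Eq.(3) gives $U\mathcal N'/\mathcal N\to3/4$. Hence $\ell(0)\sim\mathcal N(U)/4\to\infty$.

A state of energy $U'\le U_0$ holds at most $U_0/\omega_1$ photons. Once $U$ is large, this is less than $\ell(U')$. It follows that $\mathcal N\le\ell$ at all energies. A superposition of Planck laws with energy $U$ therefore holds at most $\ell(U)=\mathcal N(U)$ photons. This proves the second statement.

In class (C), fix $\eta>0$. Enlarge $U_0$ so that, by Eq.(16), flat states with $U_m>U_0$ have $N\le\mathcal N(U_m)+\gamma+\eta$. For large $U$, every flat state then satisfies $N\le\ell(U_m)+\gamma+\eta$. Averaging with the weights of Eq.(6) gives

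$$N(\rho)\le\mathcal N(U)+\gamma+\eta.$$

Conversely, take the state of Eq.(7) with $\alpha=2$. Its energy is continuous and unbounded in $E$, so it takes every large value. By Eq.(16) its excess tends to $\gamma$. ∎

The same states have $\Delta(\rho)\ge\gamma-o(1)$. The order of the last bound in Eq.(5) is therefore optimal.

For the Tsallis state, Eq.(16) reads

$$N-\mathcal N(U)=\frac{45\zeta(3)}{4\pi^4}\,\frac{(1-q)C}{1+(1-q)C}+o(1),\tag{18}$$

uniformly in $0<q<1$. This relation for $q$ contains no generalized temperature. It is sensitive to $q$ only while $(1-q)C$ is of order one, and it saturates beyond that range.

Eq.(2), on the other hand, implies in the bulk

$$\frac{N_q}{\mathcal N(U_q)}=\Big[\frac{(4-3q)^3}{(3-2q)(2-q)}\Big]^{1/4}.\tag{19}$$

For $q<1$ this ratio exceeds one, which Theorems 1 and 2 forbid. For $q\ge4/3$ one of the quantities in Eq.(2) is negative or infinite.

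For $1<q<4/3$, consider a superstatistical mixture [16] of Gibbs states at temperatures $T/y$, where $y$ has the gamma distribution of shape $q/(q-1)$ and scale $q-1$. The moments $\langle y^{-4}\rangle$ and $\langle y^{-3}\rangle$ are exactly the two factors in Eq.(2). Thus Eq.(2) is the bulk limit of passive states precisely for $1\le q<4/3$.

## 5. Conclusions

The radiation laws have been obtained for all passive states, and so for every choice of entropy. In a sphere or a cylinder, a generalized thermostatistics can mix temperatures, but beyond that it can displace only a bounded number of photons. At large energy it can add at most about 0.139 photon to the Planck number. The generalized Planck law of the factorization approximation is not the bulk spectrum of any passive state. The exact Tsallis spectrum is given by Eq.(12).

The constant $K$ has not been made explicit. Whether the bounded error holds in every smooth Euclidean cavity is left open. The example of Appendix C shows that a proof would need more than the remainder in Weyl's law.

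## Appendix A

In this appendix we estimate

$$D(u)=\sum_je^{-x_j}(1-\cos ux_j).$$

For large $T$, and with $\Lambda$ as in Eq.(9), we show that

$$D(u)\ge cT^3u^2\quad(|u|\le1),\qquad D(u)\ge cT\quad(1\le|u|\le\Lambda).\tag{A1}$$

The first bound comes from the modes with $1/2\le x_j\le1$. For the second, put $t=|u|/T$.

*Class (A).* By Eq.(3), $T^{-3}D(u)$ tends to a positive continuous function of $u\ne0$. The convergence is uniform on $1\le|u|\le\Lambda$, because the derivatives of $T^{-3}D$ are bounded. Hence $D\ge T$ for $T\ge T_0(\Lambda)$.

*Class (B).* Here $1/T\le t\le\delta$. The range $[T,11T]$ contains an interval of length $\pi/t$ on which $\cos\omega t\le0$. This interval holds at least $VT^2/\pi t-KT^2$ frequencies, which exceeds $T^2$ for small $\delta$. Hence $D\ge e^{-11}T^2$.

*Class (C).* We use finite differences, as in van der Corput's method. There are at least $cT^3$ disjoint triples of modes, with frequencies $\omega,\omega',\omega''\le KT$, such that

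$$c\le|\omega'-\omega|\le K,\qquad c/T\le|\omega''-2\omega'+\omega|\le K/T.\tag{A2}$$

In a cylinder of length $L$, the transverse magnetic modes have $\omega=(\lambda_m+\kappa^2n^2)^{1/2}$. Here $\kappa=\pi/L$, and $\lambda_m$ are the Dirichlet eigenvalues of the cross-section. By the planar Weyl law, at least $cT^2$ of them lie in $[T^2,2T^2]$. For these, and for $T\le\kappa n\le2T$, the derivative $\partial_n\omega=\kappa^2n/\omega$ is of order one and $\partial_n^2\omega=\kappa^2\lambda_m/\omega^3$ is of order $1/T$. Triples of consecutive $n$ therefore satisfy Eq.(A2).

In the unit sphere, the transverse electric frequencies are the zeros of $J_\nu$, $\nu=l+\frac12$, each with multiplicity $2l+1$. For $w=(n-\frac14)/\nu\in[1,2]$, Debye's expansion [17] gives a zero at

$$\omega=\nu Y(w)+\nu^{-1}Y_1(w)+O(\nu^{-2}).$$

Here $Y_1$ is smooth, and $Y$ is the inverse of the function $[\sqrt{y^2-1}-\arccos(1/y)]/\pi$. One has $Y'=\pi Y/\sqrt{Y^2-1}>0$ and $Y''<0$. Taking $T\le\nu\le2T$ and consecutive $n$, and counting multiplicities, again gives Eq.(A2).

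Now choose $\delta\le\pi/K$. For $1/T\le t\le\delta$, the phase $t(\omega'-\omega)$ is at distance at least $c/T$ from $2\pi\mathbb Z$. For $\delta\le t\le\delta T$, the phase $t(\omega''-2\omega'+\omega)$ is at distance at least $c\delta/T$ from $2\pi\mathbb Z$. In either case one of $t\omega$, $t\omega'$, $t\omega''$ is at distance at least a constant times $1/T$ from $2\pi\mathbb Z$. Each triple thus contributes at least $c/T^2$ to $D$, and $D\ge cT$.

## Appendix B

In this appendix Eqs.(10) and (11) are derived by Fourier smoothing and an Edgeworth expansion, both standard tools [18]. Brackets denote the Gibbs average at $T$.

Put $X=H/T$ and $\xi=E/T=c_1+\alpha$. Let $g(y)=y^{\alpha-1}e^{-y}/\Gamma(\alpha)$ for $y>0$, and $g(y)=0$ for $y<0$. In the occupation basis, the diagonal elements of $\rho$ are proportional to $e^{-X}g(\xi-X)$. For a flat state, $g(0)$ is to be read as a number in $[0,1]$ that may depend on the configuration.

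For real numbers $\varphi_j$ with $|\varphi_j|\le1+x_j$, define

$$a(z)=\sum_j\varphi_jb(zx_j),\qquad B=\sum_j\varphi_j\hat n_j-a(1).$$

Then

$$\sum_j\varphi_j[n_j-b(x_j)]=\frac{\langle B\,g(\xi-X)\rangle}{\langle g(\xi-X)\rangle}.\tag{B1}$$

Let $z=1+iu$ and $\chi(u)=\langle e^{-iuX}\rangle$. The modes are independent in the Gibbs state, so

$$\langle Be^{-iuX}\rangle=\chi\,[a(z)-a(1)],\qquad\langle B^2e^{-iuX}\rangle=\chi\Big\{[a(z)-a(1)]^2-\sum_j\varphi_j^2b'(zx_j)\Big\}.\tag{B2}$$

Since $|b^{(k)}(zx)|\le|b^{(k)}(x)|$, Eq.(3) shows that $a$, its first three derivatives and the last sum are all $O(T^3)$. Moreover,

$$\ln\chi=\sum_j\sum_{k\ge1}\frac{e^{-kx_j}}k\,(e^{-iukx_j}-1),$$

so that $|\chi|\le e^{-D(u)}$.

*Removal of the sharp edge.* Let $\eta(u)$ be a smooth even function, equal to one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. The Fourier transform of $g$ is $z^{-\alpha}$. Define

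$$\tilde g(y)=\frac1{2\pi}\int\eta(u/\Lambda)\,z^{-\alpha}e^{iuy}\,du.$$

By Stirling's formula, $g\le K\alpha^{-1/2}$. The same bound holds for $|\tilde g|$, which is a convolution of $g$ with a kernel of fixed $L^1$ norm. For $|u|\ge1$ and $k\le2$,

$$|\partial_u^kz^{-\alpha}|\le(\alpha+1)^22^{-(\alpha-1)/2}|u|^{-1-k}\le K\alpha^{-1/2}|u|^{-1-k}.$$

Two integrations by parts therefore give $y^2|g-\tilde g|\le K\alpha^{-1/2}\Lambda^{-2}$. Together these bounds yield

$$|g(y)-\tilde g(y)|\le K\alpha^{-1/2}h(\Lambda y),\qquad h(y)=\frac{\sin^2(y/2)}{y^2}+\frac{\cos^2(y/2)}{(y+\pi)^2},\tag{B3}$$

because $h(y)\ge(|y|+\pi)^{-2}$.

The Fourier transform of $h$ is bounded and vanishes outside $[-1,1]$. Writing $h_\Lambda=h(\Lambda(\xi-X))$ and using Eqs.(A1) and (B2), we find

$$\langle h_\Lambda\rangle\le\frac K\Lambda\int_{-\Lambda}^\Lambda|\chi|\,du\le\frac K{\Lambda T^{3/2}},\qquad\langle B^2h_\Lambda\rangle\le\frac K\Lambda\int_{-\Lambda}^\Lambda(T^6u^2+T^3)|\chi|\,du\le\frac{KT^{3/2}}\Lambda.$$

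The Cauchy–Schwarz inequality then gives $\langle|B|h_\Lambda\rangle\le K/\Lambda$. Put $s^2=c_2+\alpha$, so that $s\le K\alpha^{1/2}T^{3/2}$. We obtain

$$|\langle g-\tilde g\rangle|\le\frac K{\Lambda s},\qquad|\langle B(g-\tilde g)\rangle|\le\frac{K\varepsilon}s.\tag{B4}$$

*The smoothed integrals.* With $\Phi(u)=e^{iu\xi}z^{-\alpha}\chi(u)$,

$$\langle\tilde g\rangle=\frac1{2\pi}\int\eta(u/\Lambda)\Phi\,du,\qquad\langle B\tilde g\rangle=\frac1{2\pi}\int\eta(u/\Lambda)\Phi\,[a(z)-a(1)]\,du.\tag{B5}$$

The range $1\le|u|\le\Lambda$ contributes at most $K\Lambda T^3e^{-cT}2^{-\alpha/2}$, which is $O(T^{-3/2}/s)$.

For $|u|\le1$, Eq.(A1) and $|z|^{-\alpha}\le e^{-\alpha u^2/4}$ give $|\Phi|\le e^{-cs^2u^2}$. The fourth derivative of $\ln\Phi$ is bounded by $c_4+6\alpha\le Ks^2$. Hence, with $k_3=c_3+2\alpha=O(s^2)$,

$$\Phi=e^{-s^2u^2/2}\Big(1+\frac{ik_3u^3}6\Big)+O\big((s^2u^4+s^4u^6)e^{-cs^2u^2}\big).\tag{B6}$$

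In addition, $a(z)-a(1)=iua'(1)-\frac12u^2a''(1)+O(T^3|u|^3)$. Carrying out the Gaussian integrals and adding the errors of Eq.(B4), we find

$$\sqrt{2\pi}\,s\,\langle g\rangle=1+O(s^{-1}+\Lambda^{-1}),\qquad\sqrt{2\pi}\,s\,\langle Bg\rangle=-\frac{a''(1)}{2s^2}-\frac{k_3a'(1)}{2s^4}+O(T^{-3/2}+\varepsilon).\tag{B7}$$

The two explicit terms in the second formula are $O(1)$, and $\varepsilon\ge T^{-1/2}$. The quotient in Eq.(B1) therefore equals these two terms up to $O(\varepsilon)$. The constants do not depend on the $\varphi_j$. Choosing $\varphi_j=\pm(1+x_j)$ with suitable signs gives

$$\sum_j(1+x_j)\Big|n_j-b(x_j)+\frac{x_j^2b''(x_j)}{2s^2}+\frac{k_3x_jb'(x_j)}{2s^4}\Big|\le K\varepsilon.\tag{B8}$$

*Matching the energy.* For $\varphi_j=x_j$ one has $a'(1)=-c_2$ and $a''(1)=c_3$. Therefore

$$\frac{U-U_P(T)}T=-\frac{c_3}{2s^2}+\frac{k_3c_2}{2s^4}+O(\varepsilon)=\frac{\alpha(2c_2-c_3)}{2s^4}+O(\varepsilon).\tag{B9}$$

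Write $\theta=T(1+r)$. Since $U_P'$ is of order $T^3$, we get $|r|\le K(1+\varepsilon)T^{-3}$, and so $T^3r^2\le K\varepsilon$. Since $U_P''=O(T^2)$, it follows that

$$r=-\frac{c_3}{2c_2s^2}+\frac{k_3}{2s^4}+O(\varepsilon T^{-3}).$$

Finally, $b(\omega_j/\theta)=b(x_j)-rx_jb'(x_j)$, up to terms whose absolute values sum to $O(T^3r^2)$. When this is substituted into Eq.(B8), the terms containing $k_3$ cancel. What remains is Eqs.(10) and (11).

## Appendix C

In this appendix we show that the exponent $1/6$ is attained. On the unit three-sphere the electromagnetic frequencies are $k=2,3,\dots$, with $k^2-1$ modes of each helicity. Condition (B) thus holds with $V=2\pi^2$.

Pair the modes of equal frequency and opposite helicity. Let $d_i$ be the difference of the two occupations in the $i$-th pair, and put $F=\sum_id_i$. The mean of $F$ vanishes for every superposition of Planck laws. Hence $\Delta(\rho)\ge|\mathrm{Tr}\,\rho F|$.

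For large $T$, let $E$ be the most probable value of $H$ in the Gibbs state. The variance of $H$ is of order $T^5$, and $H$ takes integer values. By Chebyshev's inequality, $E$ has probability at least $cT^{-5/2}$, and $E\sim U_P(T)$.

Let $\Omega(E)$ be the degeneracy of this level. The choice of $E$ implies $\Omega(E-k)\le\Omega(E)e^{-k/T}$. There are therefore at most $(1+T)\Omega(E)$ states with $H\le E$.

At least $cT^3$ pairs have a frequency in $[T,2T]$. In the Gibbs state they have $d_i\ne0$ independently, each with probability at least $c$. Thus $\sum_id_i^2\ge cT^3$, except with a probability exponentially small in $T^3$. The same inequality then holds for at least half of the states of the level $E$.

Exchanging the two occupations of a pair preserves $H$ and reverses the sign of $d_i$. Khintchine's inequality therefore shows that the mean of $|F|$ over the level is at least $cT^{3/2}$.

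Now take the flat state consisting of all configurations with $H<E$, together with those having $H=E$ and $F>0$. The complete levels contribute nothing to the mean of $F$. Hence

$$\Delta(\rho)\ge\frac{cT^{3/2}}{2(1+T)}\ge cT^{1/2}\ge c\,\mathcal N^{1/6}.\tag{C1}$$
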